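\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{thm*}{Theorem}

\newcommand{\m}{\mathcal{M}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\bbeta}{{\boldsymbol\beta}}

\title{Reading off the digits of McDuff's II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldbring and Hart showed that two of McDuff's II$_1$ factors whose indices first differ at digit $k$ are separated by a sentence of quantifier-depth at most $5k+3$. We give a short, self-contained proof that uses no ultraproducts. It yields an explicit sentence whose value in each of McDuff's factors is the $k$th digit of the index, and it lowers the bound to $2k+4$ for $k\geq 1$.
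\end{abstract}
\maketitle

\section{Introduction}

In 1969, McDuff \cite{MD1,MD2} built on work of Murray and von Neumann \cite{MvN} and of Dixmier and Lance \cite{DL} to produce pairwise nonisomorphic separable II$_1$ factors $\m_\balpha$, one for each $\balpha\in 2^\omega$. Boutonnet, Chifan, and Ioana \cite{BCI} later showed that even the ultrapowers of these factors remember $\balpha$, so that there are continuum many theories of II$_1$ factors. Other families of this size have since been found \cite{AG,P}.

Goldbring and Hart \cite{GH} made the result of \cite{BCI} quantitative: if $\balpha$ and $\bbeta$ first differ at $k$, then some sentence of quantifier-depth at most $5k+3$ separates $\m_\balpha$ from $\m_\bbeta$. Their proof is an Ehrenfeucht--Fra\"iss\'e game between ultrapowers, and it takes as input the main technical theorem of \cite{BCI}, on property $\tilde V$ at depth $k$. Together with Towsner \cite{GHT}, they then gave explicit sentences with the same bound. That proof imports the analytic estimates of \cite{BCI}, shows that certain relative commutants are uniformly definable, relativizes sentences to them, and concludes by an induction over ultraproducts.

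Here we prove the following directly from the presentations of McDuff's groups.

\begin{thm*}
For each $k\in\omega$ there is a sentence $\sigma_k$ such that $\sigma_k^{\m_\balpha}=\balpha(k)$ for all $\balpha\in 2^\omega$. Its quantifier-depth is $3$ if $k=0$ and $2k+4$ if $k\geq 1$. In particular, if $\balpha(k)\neq\bbeta(k)$, then $\m_\balpha\not\equiv_{5k+3}\m_\bbeta$.
\end{thm*}

The plan of descending one digit at a time through commuting copies of a smaller group is McDuff's, and it is also the plan of \cite{BCI,GH,GHT}. The simplification is that we never define the smaller algebra or relativize to it. We view a sentence as a game in which a move need only commute with certain earlier moves \emph{of the opponent}. The player whose strategy we describe plays group elements, and these confine the other player to a group ring. Every move is then finitely supported, so the commutation relations we need hold exactly. There is one further test, made once at the end of the game. The analysis behind this reduces to a single paradoxical-decomposition inequality, used twice, and an averaging argument. The only outside results we use are Kaplansky's density theorem and the normal form for amalgamated free products.

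Section 2 contains the logic and the estimates; earlier versions of each lemma are credited there. Section 3 defines $\sigma_k$ and computes its value. Section 4 records some by-products.

We use the following conventions. Tuples are finite and may be empty, and we put
$$\kappa(\vec v,\vec p):=\sum_{i,j}\|[v_i,p_j]\|_2 .$$
For a countable group $G$, we identify $g\in G$ with its unitary in $L(G)$, and $\xi\in L(G)$ with its Fourier coefficients in $\ell^2(G)$. We write $\|\xi\|_X$ for the $\ell^2$-norm of the restriction of $\xi$ to a set $X$. For a subgroup $D\leq G$, the conditional expectation $E_D:L(G)\to L(D)$ is restriction to $D$, whence $\|\xi-E_D(\xi)\|_2=\|\xi\|_{G\setminus D}$. The set of contractions in the group ring $\C D$ is denoted $(\C D)_1$. By Kaplansky's theorem, it is $\|\cdot\|_2$-dense in the unit ball of $L(D)$. Direct products of subgroups are internal. Finally, $\balpha^\#$ is $\balpha$ with its first digit removed.

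\section{Preliminaries}

\subsection{Logic}

We work in the language of tracial von Neumann algebras \cite{FHS}, with all variables ranging over the operator norm unit ball. Quantifier-depth is counted as in \cite{GH}: atomic formulae have depth $0$, a connective takes the largest depth of its arguments, and a $\sup$ or $\inf$ over a tuple adds $1$. The notation $\m\equiv_d\n$ means that $\m$ and $\n$ agree on all sentences of depth at most $d$.

Our formulae are built from constants and $2$-norms of $*$-polynomials using linear combinations, $\max$, $\min$, and quantifiers. From such a formula $\varphi$ and a tuple of variables $\vec v$, one can read off a constant $L$ such that
$$|\varphi(\vec v)-\varphi(\vec v\,')|\leq L\sum_i\|v_i-v_i'\|_2$$
in every tracial von Neumann algebra, for all values of the other variables. We fix one such $L$ for each $\varphi$ and $\vec v$.

\begin{df}
For disjoint tuples of variables $\vec v$ and $\vec p$, set
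$$\sup_{\vec v\,|\,\vec p}\varphi:=\sup_{\vec v}\big(\varphi-4L\kappa(\vec v,\vec p)\big),\qquad
\inf_{\vec v\,|\,\vec p}\varphi:=\inf_{\vec v}\big(\varphi+4L\kappa(\vec v,\vec p)\big).$$
\end{df}

Two consecutive quantifiers of the same kind can be merged by moving the outer penalty term inside. We always do this, so that such a run adds only $1$ to the depth.

\begin{df}
A tuple $\vec p$ from $L(G)$ \emph{controls} a subgroup $D\leq G$ if $\|\xi\|_{G\setminus D}\leq 4\kappa(\xi,\vec p)$ for all $\xi\in L(G)$.
\end{df}

For example, the empty tuple controls $G$. The next lemma separates the two halves of the usual device for quantifying over a definable set; compare \cite[Section 9]{BBHU} and the Quantification Lemma of \cite{GHT}.

\begin{lemma}\label{rules}
Fix values in the unit ball of $L(G)$ for $\vec p$ and for the free variables of $\varphi$ other than $\vec v$.
\begin{enumerate}
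\item If $\vec e$ is a tuple of contractions commuting with $\vec p$, then
$$\inf_{\vec v\,|\,\vec p}\varphi\leq\varphi(\vec e)\leq\sup_{\vec v\,|\,\vec p}\varphi.$$
\item If $\vec p$ controls $D$, then, with $\vec e$ ranging over tuples from $(\C D)_1$,
$$\sup_{\vec v\,|\,\vec p}\varphi\leq\sup_{\vec e}\varphi(\vec e)\quad\text{and}\quad \inf_{\vec v\,|\,\vec p}\varphi\geq\inf_{\vec e}\varphi(\vec e).$$
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the penalty vanishes at $\vec e$. In (2), every $\vec v$ satisfies $|\varphi(\vec v)-\varphi(E_D(\vec v))|\leq 4L\kappa(\vec v,\vec p)$, and $E_D(\vec v)$ is a $\|\cdot\|_2$-limit of tuples from $(\C D)_1$.
\end{proof}

\subsection{McDuff's examples}

Let $\Gamma$ be a countable group and let $\Gamma_1,\Gamma_2,\ldots$ be copies of it. The group $T_0(\Gamma)$ is obtained from $\bigoplus_i\Gamma_i$ by adjoining generators $\lambda_1,\lambda_2,\ldots$, subject only to the relations that $\lambda_j$ commutes with $\Gamma_i$ for $i\geq j$. The group $T_1(\Gamma)$ is obtained in the same way from $(\bigoplus_i\Gamma_i)\rtimes S_\infty$, where the group $S_\infty$ of finitely supported permutations permutes the copies. Killing the $\lambda_j$ retracts $T_\epsilon(\Gamma)$ onto the group we started from. Killing the other generators retracts it onto the free group on the $\lambda_j$; in particular, $T_\epsilon(\Gamma)$ contains $\F_2$.

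For $\balpha\in 2^\omega$, let $K_\balpha$ be the direct limit of the groups $T_{\balpha(0)}\circ\cdots\circ T_{\balpha(n-1)}(\F_2)$, the connecting maps being induced by the inclusion of $\F_2$ in $T_{\balpha(n)}(\F_2)$ as the first copy. McDuff's factors are $\m_\balpha:=L(K_\balpha)$. It is clear from the presentations that $T_\epsilon$ commutes with direct limits, whence
$$K_\balpha=T_{\balpha(0)}(K_{\balpha^\#}).$$

Suppose that a group $H$ has been identified with a finite power $T_\epsilon(\Gamma)^t$, $t\geq1$. For a set $I$ of indices we put $H_I:=(\bigoplus_{i\in I}\Gamma_i)^t\leq H$, and we abbreviate $H_{[n,\infty)}$ to $H_{\geq n}$. For $n\geq 2$, let $\vec h_n$ be the pair of diagonal elements of $H$ given by
$$s_1:=\lambda_n\quad\text{and}\quad s_2:=\lambda_1\lambda_n\lambda_1^{-1}.$$

\begin{lemma}\label{gap}
Suppose that $D=H\times R\leq G$, where $H=T_\epsilon(\Gamma)^t$.
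\begin{enumerate}
\item Any tuple from $\C D$ commutes with $H_{\geq n}$ for all sufficiently large $n$.
\item If $\vec p$ controls $D$ and $n\geq 2$, then $(\vec p,\vec h_n)$ controls $H_{\geq n}\times R$.
\end{enumerate}
\end{lemma}

Part (2) is a version of the strong residuality of \cite{DL,MD1}, in the quantitative form of \cite[Lemmas 2.6--2.10]{BCI}. We derive it from the following inequality, which is in essence the argument of \cite{MvN} that $L(\F_2)$ does not have property Gamma.

\begin{lemma}\label{paradox}
Let $X_1^+,X_1^-,X_2^+,X_2^-$ be pairwise disjoint subsets of a set $X$. If $\xi\in\ell^2(X)$ and $\delta\geq0$ satisfy $\|\xi\|_{X\setminus X_i^+}\leq\|\xi\|_{X_i^-}+\delta$ for $i=1,2$, then $\|\xi\|_X\leq 4\delta$.
\end{lemma}

\begin{proof}
For one of the two values of $i$ we have $\|\xi\|_{X_i^+}^2+\|\xi\|_{X_i^-}^2\leq\frac12\|\xi\|_X^2$. For this $i$,
$$\|\xi\|_X\leq\Big(\|\xi\|_{X_i^+}^2+\big(\|\xi\|_{X_i^-}+\delta\big)^2\Big)^{1/2}\leq\tfrac{1}{\sqrt2}\|\xi\|_X+\delta.\qedhere$$
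\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
Each generator of $T:=T_\epsilon(\Gamma)$ commutes with all but finitely many $\Gamma_i$, which gives (1).

For (2), put $S:=\bigoplus_{i\geq n}\Gamma_i$. By the presentation, $T=A*_S(S\times\langle\lambda_n\rangle)$, where $A$ is presented like $T$ but without $\lambda_n$. Note that $\lambda_1\in A\setminus S$ and that $s_1,s_2$ centralize $S$. Each $g\in T\setminus S$ is a product $g_1\cdots g_r$ of letters outside $S$ taken alternately from the two factors, and the normal form theorem says that $g$ determines the coset $g_1S$. Call this coset the \emph{head} of $g$. Multiplying $g$ on the right by an element of the factor not containing its head leaves the head unchanged.

Let $Y_1^\pm$ consist of the elements with head $\lambda_n^{\pm r}S$ for some $r\geq1$, and put $Y_2^\pm:=\lambda_1Y_1^\pm\lambda_1^{-1}$. Elements of $Y_2^\pm$ have head $\lambda_1S$, so the four sets are pairwise disjoint. We claim that
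\begin{equation}\label{pingpong}
g\in (T\setminus S)\setminus Y_i^+\quad\Longrightarrow\quad s_i^{-1}gs_i\in Y_i^-.
\end{equation}
The case $i=2$ follows from the case $i=1$ on conjugating by $\lambda_1$. For $i=1$ there are two possibilities. Either $g\in\lambda_n^{-r}S$ with $r\geq1$, and then $\lambda_n^{-1}g\lambda_n=g\in Y_1^-$. Or $g=\lambda_n^{-r}g'$, where $r\geq0$ and $g'$ has its head in $A$, and then $\lambda_n^{-1}g\lambda_n=\lambda_n^{-r-1}(g'\lambda_n)\in Y_1^-$.

Now let $X:=D\setminus(H_{\geq n}\times R)$. For $g\in X$, let $g^\flat$ be the first of its $t$ coordinates in $T$ that lies outside $S$, and put $X_i^\pm:=\{g\in X: g^\flat\in Y_i^\pm\}$. Write $\vec h_n=(d_1,d_2)$. Since $s_i$ centralizes $S$, conjugation by $d_i$ preserves $X$, and $(d_i^{-1}gd_i)^\flat=s_i^{-1}g^\flat s_i$. Thus, by \eqref{pingpong}, every $\xi\in L(G)$ satisfies
$$\|\xi\|_{X\setminus X_i^+}\leq\|d_i^{-1}\xi d_i\|_{X_i^-}\leq\|\xi\|_{X_i^-}+\kappa(\xi,\vec h_n).$$
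Lemma \ref{paradox} gives $\|\xi\|_X\leq4\kappa(\xi,\vec h_n)$. Adding $\|\xi\|_{G\setminus D}\leq 4\kappa(\xi,\vec p)$ finishes the proof.
\end{proof}

It follows that $T_\epsilon(\Gamma)$ is ICC, that is, its nontrivial conjugacy classes are infinite. Indeed, the sum of a finite conjugacy class commutes with every $\vec h_n$, so it is supported in $\bigcap_n\bigoplus_{i\geq n}\Gamma_i=\{1\}$. Hence any direct sum of copies of a group $K_\balpha$ is ICC.

In $T_1(\Gamma)$, a permutation conjugates $\Gamma_n$ into any later copy. The next lemma, a version of \cite[Lemma 4.6]{BCI} with a universal constant, says that nothing like this happens for $T_0(\Gamma)$.

\begin{lemma}\label{stuck}
Suppose that $D=H\times R$, where $H=T_0(\Gamma)$, and that $x_1,x_2\in\Gamma_n$ freely generate a subgroup $F$. Then for all $u\in L(D)$ and all contractions $w_1,w_2\in L(H_{\geq n+1}\times R)$, we have
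$$\|u\|_2\leq 4\max_{i=1,2}\|x_iu-uw_i\|_2.$$
\end{lemma}

\begin{proof}
Let $\pi:D\to\Gamma_n$ be the retraction killing $R$, the $\lambda_j$, and the other copies of $\Gamma$. Fix representatives for the right cosets of $F$ in $\Gamma_n$, and write $\pi(g)$ as $f(g)\in F$ times a representative. Let $X_i^\pm$ be the set of $g\in D$ such that the reduced word $f(g)$ begins with $x_i^{\mp1}$. These four sets are pairwise disjoint, and $x_i(D\setminus X_i^+)\subseteq X_i^-$ since $f(x_ig)=x_if(g)$. Each of them is a union of cosets of $\ker\pi$, so restriction to it commutes with right multiplication by $w_i\in L(\ker\pi)$. With $\delta:=\max_i\|x_iu-uw_i\|_2$, we get
$$\|u\|_{D\setminus X_i^+}\leq\|x_iu\|_{X_i^-}\leq\|uw_i\|_{X_i^-}+\delta\leq\|u\|_{X_i^-}+\delta.$$
Now apply Lemma \ref{paradox}.
\end{proof}

Finally, we need a case of a standard averaging estimate; the general form is quoted in \cite[Section 4.2]{GH}, where it is attributed to Popa.

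\begin{lemma}\label{average}
If $D=D'\times R$ with $R$ ICC, then $\|\xi\|_{D\setminus D'}\leq\sup_{z\in R}\|[\xi,z]\|_2$ for all $\xi\in L(D)$.
\end{lemma}

\begin{proof}
Let $\eta$ be the vector of least norm in the closed convex hull of $\{z\xi z^{-1}:z\in R\}$ in $\ell^2(D)$. By uniqueness, $\eta$ is invariant under conjugation by $R$. The orbits outside $D'$ are infinite, so $\eta$ vanishes there. Hence $\|\xi\|_{D\setminus D'}\leq\|\xi-\eta\|_2\leq\sup_{z\in R}\|[\xi,z]\|_2$.
\end{proof}

\section{The main result}

Fix $k\in\omega$. Let $\vec a_j,\vec c_j$ (for $j\leq k$), $\vec b_j$ (for $j<k$), $\vec x$, and $\vec w$ be pairs of variables, and let $u,z$ be single variables. Write $\vec a_{<j}$ for $(\vec a_0,\ldots,\vec a_{j-1})$, and similarly for $\vec a_{\leq j}$, $\vec b_{<j}$, and $\vec b_{\leq j}$. Define
\begin{align*}
\rho_j&:=\sup_{z\,|\,\vec b_{<j},\vec c_j}\kappa(\vec x,z)\qquad(j<k),\\
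\theta&:=\inf_{u\,|\,\vec b_{<k}}\ \inf_{\vec w\,|\,\vec b_{<k},\vec c_k}\Big(1-\|u\|_2+4\max_{i=1,2}\|x_iu-uw_i\|_2\Big),\\
\varphi_{k+1}&:=\sup_{\vec x\,|\,\vec a_{\leq k}}\Big(\theta-4\sum_{j<k}\rho_j\Big),\\
\varphi_j&:=\sup_{\vec b_j\,|\,\vec a_{<j}}\ \inf_{\vec a_j\,|\,\vec b_{<j}}\ \sup_{\vec c_j\,|\,\vec a_{<j}}\varphi_{j+1}\qquad(j=k,\ldots,0),
\end{align*}
where the quantifier over $\vec b_j$ is omitted when $j=k$. Then $\varphi_0$ is a sentence.

Informally, in round $j$ the pairs $\vec b_j$ and $\vec a_j$ confine the opponent's moves in later rounds, while $\vec c_j$ marks off a tail $H_{\geq m}$ that is to be discarded. The term $\rho_j$ charges $\vec x$ for using that tail. The formula $\theta$ asks whether $\vec x$ can be conjugated into the commutant of $\vec c_k$. It is a finitary form of McDuff's property $V$, as adapted in \cite{BCI,GHT}.

Fix $\balpha\in2^\omega$ and put $G:=K_\balpha$. Let $G_j$ be the group $K_\bbeta$ with $\bbeta=(\balpha(j),\balpha(j+1),\ldots)$, so that $G_0=G$ and $G_j=T_{\balpha(j)}(G_{j+1})$. A \emph{position of length $j\leq k$} is an assignment of contractions in $L(G)$ to $\vec a_l,\vec b_l,\vec c_l$ for all $l<j$. The formula $\varphi_j$ has a value at each such position.

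\begin{prop}\label{one}
If $\balpha(k)=1$, then $\varphi_0^{\m_\balpha}\leq0$.
\end{prop}

\begin{proof}
Call a position of length $j$ \emph{low} if there is a subgroup $D=H\times R_0\times\cdots\times R_{j-1}$ of $G$, with $H$ a finite power of $G_j$ and each $R_l$ ICC, such that:
\begin{enumerate}[(a)]
\item $\vec a_{<j}$ controls $D$;
\item $H$ commutes with $\vec b_{<j}$;
\item $R_l$ commutes with $(\vec b_{<l},\vec c_l)$ for each $l<j$.
\end{enumerate}
The empty position is low, with $D=H=G$. We show by downward induction on $j\leq k$ that $\varphi_j\leq0$ at every low position.

Fix such a position and put $R:=R_0\times\cdots\times R_{j-1}$. By (a) and Lemma \ref{rules}(2), we need only consider $\vec b_j$ and $\vec c_j$ from $(\C D)_1$. Given $\vec b_j$, use Lemma \ref{gap}(1) to choose $n\geq2$ such that $H_{\geq n}$ commutes with $\vec b_j$; if $j=k$, take $n=2$. Set $\vec a_j:=\vec h_n$, which commutes with $\vec b_{<j}$ by (b). Given $\vec c_j$, choose $m>n$ such that $H_{\geq m}$ commutes with $\vec c_j$. By Lemma \ref{rules}(1), it suffices to show that $\varphi_{j+1}\leq0$ for these values. By Lemma \ref{gap}(2),
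\begin{equation}\label{acontrols}
\vec a_{\leq j}\text{ controls }H_{\geq n}\times R.
\end{equation}

\smallskip\noindent\textbf{Case 1: $j<k$.} Put $H':=H_{[n,m)}$, a finite power of $G_{j+1}$, and $R_j:=H_{\geq m}$, an ICC group. Then $H_{\geq n}=H'\times R_j$. By (b) and the choices of $n$ and $m$, the group $H'$ commutes with $\vec b_{\leq j}$ and $R_j$ commutes with $(\vec b_{<j},\vec c_j)$. Together with \eqref{acontrols} and (c), this shows that the new position is low, so the induction hypothesis applies.

\smallskip\noindent\textbf{Case 2: $j=k$.} Now $H$ is a power of $T_1(G_{k+1})$. By \eqref{acontrols} and Lemma \ref{rules}(2), we need only consider $\vec x$ from $(\C[H_{\geq n}\times R])_1$. The contractions $y_i:=E_H(x_i)$ lie in $\C H_I$ for some finite set $I$. Some permutation in $S_\infty$ carries $I$ into $[m,\infty)$, so there is a diagonal element $u\in H$ with $w_i:=u^{-1}y_iu\in\C H_{\geq m}$ for $i=1,2$. By (b), both $u$ and $\vec w$ commute with $\vec b_{<k}$, and $\vec w$ commutes with $\vec c_k$ by the choice of $m$. Since $x_iu-uw_i=(x_i-y_i)u$, Lemma \ref{rules}(1) gives
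$$\theta\leq4\max_i\|x_i-y_i\|_2=4\max_i\|x_i\|_{D\setminus H}.$$
Every element of $D\setminus H$ has a nontrivial coordinate in some $R_l$. Using Lemma \ref{average}, and then (c) and Lemma \ref{rules}(1), we obtain
$$\|x_i\|_{D\setminus H}\leq\sum_{l<k}\,\sup_{z\in R_l}\|[x_i,z]\|_2\leq\sum_{l<k}\rho_l.$$
Hence $\theta-4\sum_{l<k}\rho_l\leq0$, as required.
\end{proof}

\begin{prop}\label{zero}
If $\balpha(k)=0$, then $\varphi_0^{\m_\balpha}\geq1$.
\end{prop}

\begin{proof}
Call a position of length $j$ \emph{high} if there is a subgroup $D=H\times R$ of $G$, with $H$ a single copy of $G_j$, such that:
\begin{enumerate}[(a)]
\item $\vec b_{<j}$ controls $D$;
\item $H$ commutes with $\vec a_{<j}$;
\item for each $l<j$, the tuple $(\vec b_{<l},\vec c_l)$ controls a subgroup that commutes with $H$.
\end{enumerate}
The empty position is high, with $D=H=G$. We show by downward induction on $j\leq k$ that $\varphi_j\geq1$ at every high position.

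Fix such a position. If $j<k$, set $\vec b_j:=\vec h_2$. By (a) and Lemma \ref{rules}(2), we need only consider $\vec a_j$ from $(\C D)_1$. Given $\vec a_j$, use Lemma \ref{gap}(1) to choose $n\geq2$ such that $H_{\geq n}$ commutes with $\vec a_j$, and set $\vec c_j:=\vec h_{n+1}$. Our pairs lie in $H$, so they commute with $\vec a_{<j}$ by (b). By Lemma \ref{rules}(1), it suffices to show that $\varphi_{j+1}\geq1$ for these values. Put $H':=H_{\{n\}}$, a copy of $G_{j+1}$ that commutes with $\vec a_{\leq j}$. By Lemma \ref{gap}(2),
\begin{equation}\label{ccontrols}
(\vec b_{<j},\vec c_j)\text{ controls }H_{\geq n+1}\times R.
\end{equation}

\smallskip\noindent\textbf{Case 1: $j<k$.} By Lemma \ref{gap}(2) again, $\vec b_{\leq j}$ controls $H_{\geq2}\times R$, which has $H'$ as a direct factor. The subgroups in (c) and \eqref{ccontrols} all commute with $H'$. So the new position is high, and the induction hypothesis applies.

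\smallskip\noindent\textbf{Case 2: $j=k$.} Now $H=T_0(G_{k+1})$. Let $x_1,x_2\in H'$ freely generate a copy of $\F_2$. They commute with $\vec a_{\leq k}$, so by Lemma \ref{rules}(1) it suffices to show that $\theta-4\sum_{l<k}\rho_l\geq1$ at this $\vec x$. By (c) and Lemma \ref{rules}(2), we have $\rho_l\leq0$ for each $l<k$. By (a), \eqref{ccontrols}, and Lemma \ref{rules}(2), to bound $\theta$ from below we need only consider $u\in(\C D)_1$ and $\vec w$ from $(\C[H_{\geq n+1}\times R])_1$. Lemma \ref{stuck} then gives $\theta\geq1$.
\end{proof}

\begin{thm}\label{main}
The sentence $\sigma_k:=\min(1,\max(0,1-\varphi_0))$ satisfies $\sigma_k^{\m_\balpha}=\balpha(k)$ for all $\balpha\in2^\omega$. It has depth $3$ if $k=0$ and depth $2k+4$ if $k\geq1$.
\end{thm}

\begin{proof}
The value is given by Propositions \ref{one} and \ref{zero}. The formula $\theta-4\sum_{j<k}\rho_j$ has depth $1$. If $k=0$, it is preceded by the two quantifiers $\inf_{\vec a_0}\sup_{\vec c_0,\vec x}$. If $k\geq1$, it is preceded by the $2k+3$ quantifiers
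$$\sup_{\vec b_0}\ \inf_{\vec a_0}\ \sup_{\vec c_0,\vec b_1}\ \inf_{\vec a_1}\ \cdots\ \sup_{\vec c_{k-1}}\ \inf_{\vec a_k}\ \sup_{\vec c_k,\vec x}.$$
The penalty terms are quantifier-free and add nothing to the depth.
\end{proof}

Since $2k+4\leq5k+3$ for $k\geq1$, we recover the theorem of Goldbring and Hart.

\begin{cor}
If $\balpha,\bbeta\in2^\omega$ and $\balpha(k)\neq\bbeta(k)$, then $\m_\balpha\not\equiv_{5k+3}\m_\bbeta$.
\end{cor}

\section{Miscellanea}

\subsection{Other groups and ultraproducts}

The proof used only that $G_j=T_{\balpha(j)}(G_{j+1})$ for all $j$. Theorem \ref{main} therefore holds, with the same sentences, when $\F_2$ is replaced by any countable group in the definition of $K_\balpha$. By \L o\'s's theorem, any ultrapower of the resulting factor determines $\balpha$. This is the main theorem of \cite{BCI} in the case of infinite sequences.

The empty position is also low, or high, when the ambient group is $K_\balpha^t$: take $H=K_\balpha^t$ in Proposition \ref{one}, and $H\times R=K_\balpha\times K_\balpha^{t-1}$ in Proposition \ref{zero}. Thus $\sigma_k$ has value $\balpha(k)$ in every finite tensor power of $\m_\balpha$, and hence in every ultraproduct of such powers.

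\subsection{Lower bounds}

Our argument spends two quantifiers on each digit, and we make no claim that this is optimal. Indeed, we do not know the answer to the following.

\begin{question}
Is it true that for every $d$ there are distinct $\balpha,\bbeta\in2^\omega$ with $\m_\balpha\equiv_d\m_\bbeta$?
\end{question}

\end{document}
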